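# Preprocessing Correlated Imprecise Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal U$ be a known family of labelled sets of $n$ points in the plane, and let $X$ be an unknown member of $\mathcal U$. The family may confine each point to its own region, or it may tie the points together in any way. If the members of $\mathcal U$ have $N$ different Delaunay triangulations, then finding that of $X$ takes at least $\log N$ yes/no questions in the worst case. We show that, after preprocessing $\mathcal U$, an expected
$$\log N+O\big(n+\sqrt{n\log N}\big)$$
standard geometric tests suffice. The same bound holds for Euclidean minimum spanning trees, convex polytopes in $\mathbb R^3$ and trapezoidal maps. For an arbitrary input distribution, it holds with the entropy of the output in place of $\log N$.

This is a geometric counterpart of Fredman's theorem on sorting under partial information. As in that theorem, we count tests and do not restrict the preprocessing. We show that exponential space and the additive linear term are both unavoidable in this generality, and that the bound fails for convex hulls with interior points.

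## 1 Introduction

A geometric algorithm often knows much about its input in advance. An earlier measurement confines each point to a small region, or a physical model forces the points to move together. How much work does such knowledge save? For sorting, Fredman [14] answered this question in 1976: up to a linear term, only the number of possible outputs matters. We prove the same for several basic geometric structures.

**Preprocessing model.** In the model of Held and Mitchell [19], we first receive regions $\mathcal R=\{R_1,\dots,R_n\}$ and build an auxiliary structure $\Xi$. Later we receive points $x_i\in R_i$ and use $\Xi$ to reconstruct a structure on them. The Delaunay triangulation can be reconstructed in linear time for disjoint unit disks [25], and in $O(n\log\Delta)$ time for unit disks of ply $\Delta$ [8]. We replace $R_1\times\dots\times R_n$ by an arbitrary family $\mathcal U$ of inputs in general position.

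A *test* asks whether a polynomial of bounded degree in the coordinates of $O(1)$ input objects is positive. A *strategy* is a randomly chosen decision tree of tests that gives the correct output with probability one. Its *cost* is the expected number of tests. If preprocessing draws the tree and stores it as $\Xi$, then reconstruction is a walk from the root to a leaf. All logarithms have base 2.

**Ambiguity.** Van der Hoog, Kostitsyna, Löffler and Speckmann [20] refined the ply to a measure of overlap called the ambiguity $A(\mathcal R)$. For intervals, they showed that it is within a constant factor of the logarithm of the number of possible sorted orders. For unit disks, they reconstruct a quadtree in $O(A(\mathcal R))$ time, which gives the Delaunay triangulation in $O(n+A(\mathcal R))$ time [24]. They name Delaunay triangulations, minimum spanning trees and convex hulls as the next targets.

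For general uncertainty, overlap is no longer the right measure. Disjoint vertical lines have ambiguity zero, yet points on them can appear in any vertical order. Conversely, the points of a rigid pattern at an unknown position can each lie anywhere, yet they have only one Delaunay triangulation.

**Counting and sorting.** Fredman showed that $\log N+2n$ comparisons sort any input whose order belongs to a known set of $N$ permutations. Efficient algorithms followed for the case where this set is described by a partial order [22, 21].

The geometric results that we know of in the literature concern particular kinds of knowledge. Ailon et al. [2] compute Delaunay triangulations in time $O(n+H)$, where $H$ is the entropy of the output, if the points are independent. Buchin and Mulzer [9] give decision trees of linear depth for points presorted in two directions. Recent work treats predicted triangulations [10] and Pareto fronts of overlapping unit squares [7]. Chan and Zheng [11] apply Fredman's counting technique to point location, but they count cells of an arrangement rather than outputs.

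**Counting and reconstruction.** We show that the cost is at most $\log N+O(n+\sqrt{n\log N})$ for every family with $N$ possible outputs (Theorem 10). The outputs may be Delaunay triangulations, Euclidean minimum spanning trees, hulls of points in convex position in $\mathbb R^3$, or trapezoidal maps of disjoint segments. The reconstruction time is therefore $\Theta(n+\log N)$, including the time to write the output. When $\log N$ is superlinear, the number of tests is optimal up to a factor $1+o(1)$. For Delaunay triangulations we use only orientation tests, in-circle tests and comparisons along a direction.

For unit disks, the algorithm of [20] implies $\log N=O(n+A(\mathcal R))$, so our bound is at most $O(n+A(\mathcal R))$. We do not address the sublinear regime of [20]. Appendix A shows that the linear term is necessary for general families, and gives the other two limitations stated in the abstract.

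**Approach.** Fredman inserts the elements one at a time and finds each position by a binary search weighted by the remaining outputs. In the plane, a weighted search needs a search structure that depends on the coordinates, and the weights change after every insertion. The geometric facts needed to build these structures are not determined by the output, so counting outputs does not pay for them.

We remove this obstacle in two steps. First, under a random insertion order, a whole batch of points can use the weights from the start of the batch at little loss (Section 2). This adapts the monotonicity of conditional entropy behind Han's inequality [18], which is also used in parallel sampling [3]. Second, once the weights are fixed, all search structures for a batch can be built together with linearly many tests (Section 3). For this we combine Kirkpatrick's hierarchy [23] with local sorting [16]. Section 4 joins the two steps.

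## 2 Entropy of an incremental construction

We define the history of a randomized incremental construction [13]. We then show that it contains little more information than the output, and that the information per insertion is almost non-increasing.

**Lower hulls.** We treat a slightly more general problem. Each point $x_i\in\mathbb R^2$ carries a height, and every lifted point is a vertex of the lower convex hull. The output $D(X)$ is the set of label triples of the lower facets. For heights $\|x_i\|^2$ this is the Delaunay triangulation.

General position means that no three points are collinear and no four lifted points are coplanar. A point *conflicts* with a triangle if its lift lies below the plane of the lifted triangle. For Delaunay triangulations this is the in-circle test.

**Auxiliary points.** Fix vectors $d_1,d_2,d_3$ that have distinct nonzero first coordinates and whose convex hull has the origin in its interior. For now, assume that no line through two input points is vertical or parallel to some $d_j$. Theorem 8 removes this assumption.

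Add the points $Md_j$ with heights $M^{3j}$, where $M$ is a large symbolic number. An orientation test with one auxiliary point compares two input points along a direction orthogonal to $d_j$. A conflict test with auxiliary points is decided by the orientation of the three points other than the highest one. The other predicates that we use on auxiliary points have fixed answers. So each predicate costs at most one test.

For a set $S$ of input points, let $T(S)$ be the projected lower hull of $S$ and the auxiliary points. It triangulates the auxiliary triangle with $2|S|+1$ triangles. Its inner vertices are the points of $S$, and their average degree is below 6. The triangles of $T(X)$ without an auxiliary vertex form $D(X)$.

**Conflict sets.** For $x\notin S$, let $K(x,S)$ be the set of triangles of $T(S)$ that conflict with $x$. The following facts are standard [6].

- $K(x,S)$ includes the triangle containing $x$, and it triangulates a polygon without interior vertices.
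- Replacing $K(x,S)$ by the fan from $x$ gives $T(S\cup\{x\})$, in which $x$ has degree $|K(x,S)|+2$.
- From the triangle containing $x$, a graph search finds $K(x,S)$ with $O(|K(x,S)|)$ tests.

In particular, if $x$ is a uniformly random element of $S$, then
$$\mathbb E\,|K(x,S\setminus\{x\})|<4. \tag{1}$$

**History.** Let $X$ be a random input with an arbitrary distribution, and let $H=\mathrm H(D(X))$ be the entropy of the output. Let $\pi$ be a uniformly random permutation of the labels, independent of $X$. We identify points with their labels, so conditioning on a point reveals its label and never its coordinates. Put
$$S_i=\{\pi_1,\dots,\pi_i\},\qquad K_i=K(\pi_i,S_{i-1}),\qquad Y_i=(\pi_1,K_1,\dots,\pi_i,K_i).$$
The *history* $Y_i$ determines $T(S_j)$ for all $j\le i$, including the orientations of the triangles. For $0\le i<n$ define
$$h_i=\mathrm H(K_{i+1}\mid Y_i,\pi_{i+1}).$$
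By symmetry, every later point has the same entropy with respect to $S_i$:
$$\mathrm H\big(K(\pi_j,S_i)\mid Y_i,\pi_j\big)=h_i\qquad\text{for all } j>i. \tag{2}$$

### 2.1 Properties of the history

**Lemma 1.** $\sum_{i=0}^{n-1}h_i\le H+15n$.

*Proof.* The variables $K_1,\dots,K_{i+1}$ depend only on $X$ and $\pi_1,\dots,\pi_{i+1}$. So conditioning on the rest of $\pi$ does not change $h_i$, and the chain rule gives $\sum_i h_i=\mathrm H(K_1,\dots,K_n\mid\pi)$.

We describe the history backwards, starting from $D(X)$. Three bits per point specify its auxiliary neighbours. This gives the graph of $T(X)$, which is maximal planar and hence determines its triangles.

Now suppose that $T(S_j)$ is known, and let $\pi_j$ have degree $d$ in it. Then $K_j$ is one of at most $4^d$ triangulations of the cycle of neighbours of $\pi_j$, and it determines $T(S_{j-1})$. This step takes $2d$ bits, which is less than 12 in expectation. ∎

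The next lemma is a standard application of backward analysis [13, 26]. We use it both as an algorithm and as an encoding.

**Lemma 2.** Let $i\le m\le 2i+1$ and $m<n$, and let $x=\pi_{m+1}$. Given $Y_m$, $x$ and $K(x,S_i)$, we can find $K(x,S_m)$ with at most 60 tests in expectation.

*Proof.* Write $C_j=K(x,S_j)$. We obtain $C_j$ from $C_{j-1}$ for $j=i+1,\dots,m$. Triangles that survive step $j$ keep their status.

A new triangle $\tau$ joins $\pi_j$ to an edge $e$. Let $\sigma$ be the destroyed triangle at $e$, and let $\sigma'$ be the surviving triangle at $e$, if there is one. On the side of $e$ containing $\sigma$, the lifted plane of $\tau$ lies below that of $\sigma$. On the other side it lies below that of $\sigma'$. If $\sigma'$ does not exist, then $e$ is an outer edge and $x$ lies on the side of $\sigma$. So we need to test $\tau$ only if $\sigma\in C_{j-1}$ or $\sigma'\in C_j$.

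Fix $S_j$ and $x$, so that $\pi_j$ is uniform in $S_j$. A triangle of $C_j$ is new with probability at most $3/j$. It also has at most three neighbours, and $\pi_j$ is the opposite vertex of a given neighbour with probability at most $1/j$. By (1), step $j$ therefore adds at most $12/j$ triangles to the conflict set in expectation. It also makes at most $12/j$ tests on account of surviving triangles.

Each triangle is destroyed at most once and then causes at most three tests. Since $\mathbb E|C_i|<4$ and $\sum_{j=i+1}^m 1/j\le1$, the expected total is at most $3(4+12)+12=60$. ∎

**Corollary 3.** If $i\le m\le 2i+1$ and $m<n$, then $h_m\le h_i+60$.

*Proof.* With $x=\pi_{m+1}$ we have
$$h_m\le \mathrm H\big(K(x,S_i)\mid Y_m,x\big)+\mathrm H\big(K(x,S_m)\mid K(x,S_i),Y_m,x\big).$$
The first term is at most $h_i$ by (2), because $Y_m$ determines $Y_i$. The outcomes of the tests in Lemma 2 form a prefix-free code, so the second term is at most 60. ∎

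## 3 Point location

Let $\mathcal M$ be a triangulation of a triangle with $m$ cells. We know its combinatorial structure and orientation, but nothing else about its coordinates. We show how to locate up to $m$ points in $\mathcal M$ when each comes with its own distribution on the cells. All vertices and query points are in general position and have distinct horizontal coordinates. Throughout, $0<\varepsilon\le1$.

**Hierarchy.** With $O(m)$ tests we can build subdivisions $\mathcal M=\mathcal M_0,\mathcal M_1,\dots$ of the same region, with *links* between the cells of consecutive subdivisions. For an absolute constant $c\geq 2$, they have the following properties.

1. $\mathcal M_\ell$ is a single cell or has at most $m/2^\ell$ cells.
2. Overlapping cells of consecutive subdivisions are linked.
3. Every cell has at most $c$ links upwards and at most $c$ links downwards.

This is Kirkpatrick's construction [23], with a constant number of his rounds forming one level. From the cell of $\mathcal M_\ell$ that contains a point, we can *descend* to its cell in $\mathcal M$ with $O(\ell)$ tests.

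**Vertical order.** With $O(m)$ more tests we obtain, for each $\mathcal M_\ell$, a linear order on its cells that lists the cells on any vertical line from bottom to top. To do so, compare the endpoints of each edge horizontally, which reveals which incident cell is the upper one. This relation is acyclic [17], and we take a topological order.

**Breakpoints.** The *breakpoints* of a cell are the horizontal coordinates of its vertices. A cell has at most three, and between consecutive breakpoints it has one upper and one lower edge.

### 3.1 Weighted search

We use the classical bound for alphabetic trees [15]. For ordered outcomes with nonnegative weights of sum at most 1, there is a binary search that reaches each outcome of weight $u>0$ within $\log(1/u)+3$ steps. The next lemma is a version of the trapezoid method of [27, 4]. We prove it to make clear which geometric information it needs.

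**Lemma 4.** Let $L$ be a set of cells of $\mathcal M_\ell$ with positive weights $w$ of sum at most 1. Suppose that we know the vertical order and the sorted order of the breakpoints of $L$. Then there is a search that never reports a wrong cell, and that locates a point $q$ lying in a cell $\Delta\in L$ with at most
$$(1+6\varepsilon)\log\frac1{w(\Delta)}+\frac1\varepsilon+7$$
tests.

*Proof.* Let $\beta=2^{\lceil1/\varepsilon\rceil+2}$. We maintain an open vertical slab $V$ containing $q$ and a set $A\subseteq L$ of total weight $W$. Every cell of $A$ has a breakpoint in $V$, and if $q$ lies in a cell of $L$, then that cell belongs to $A$. Initially $V$ is the plane and $A=L$.

Give the weight of each cell of $A$ to each of its breakpoints in $V$. Cut $V$ at weighted quantiles into at most $\beta$ open slabs, each containing breakpoints of total weight at most $3W/\beta$. Find the slab $V'$ containing $q$ with $\log\beta$ tests.

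Every cell of $A$ that meets $V'$ either spans $V'$ or has a breakpoint in $V'$. The spanning cells divide $V'$ into a vertical sequence of cells and gaps. Within $V'$, each non-spanning cell lies in a single gap, which the vertical order identifies.

Give a spanning cell $\Delta'$ the weight $w(\Delta')/(2W)$. Give a gap the weight $\beta W'/(6W)$, where $W'$ is the total weight of its cells. These weights sum to at most 1, so we can search the sequence by testing $q$ against edges of the spanning cells. If $q$ is in a spanning cell, report it. If $q$ is in a gap, continue with $V'$ and the cells of that gap, or fail if there are none.

Suppose that $q\in\Delta$. A step that ends in a gap costs at most
$$\log\beta+\log\frac{6W}{\beta W'}+3\le\log\frac W{W'}+6.$$
Since $W'\le3W/\beta\le2^{-1/\varepsilon}W$, there are at most $\varepsilon\log(1/w(\Delta))$ such steps. The last step costs at most $\log\beta+\log(W/w(\Delta))+4$. The logarithms of the weights telescope, which gives the bound. ∎

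### 3.2 Algorithm

Sorting the breakpoints separately for every query would be too expensive. We sort them jointly, using the following result.

**Theorem 5** (local sorting, Goddard, Kenyon, King and Schulman [16])**.** Let the vertices of a graph with $v$ vertices and $e$ edges carry distinct unknown numbers. A randomized algorithm determines the order of the two ends of every edge with an expected $O(v\log(2+e/v))$ comparisons.

Applied to $\mathcal M$ itself, this would still cost more than $O(m)$. However, moving up $\ell$ levels divides the number of cells by $2^\ell$ and adds only $O(\ell)$ tests to a search.

**Theorem 6.** Let $q_1,\dots,q_b$ be points in $\mathcal M$ with $b\le m$, and let $p_1,\dots,p_b$ be probability distributions on the cells. Let $\Delta_j$ be the cell containing $q_j$, and put $s_j=\log(1/p_j(\Delta_j))$. We can find all $\Delta_j$ with an expected
$$O(m)+\sum_{j=1}^b\big(s_j+O(\varepsilon s_j+1/\varepsilon)\big)$$
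tests. The procedure terminates correctly even if some $s_j$ is infinite.

*Proof.* Build the hierarchy and the vertical orders. Let $B=2^{1/\varepsilon}$ and choose $U$ uniformly in $[0,1)$. Round $t=0,1,\dots$ uses the parameters
$$\lambda=\lambda_t=B^{t+U},\qquad \ell=\lceil2\log\lambda\rceil.$$
If $\mathcal M_\ell$ is a single cell, all remaining queries descend from it and we stop. Otherwise we treat the remaining queries as follows.

1. *Lift.* Each cell $\Delta$ with $p_j(\Delta)\ge2^{-\lambda}$ sends weight $p_j(\Delta)/c^\ell$ to each of the at most $c^\ell$ cells of $\mathcal M_\ell$ that it reaches by upward links. Let $L_j$ be the set of cells that receive weight. Their weights sum to at most 1, and $|L_j|\le2^\lambda c^\ell=2^{O(\lambda)}$.
2. *Sort.* Join two breakpoints of $\mathcal M_\ell$ if they occur in a common set $L_j$. Apply Theorem 5 to this graph.
3. *Search.* Apply Lemma 4 to $q_j$ and $L_j$, but give up after $(1+6\varepsilon)(\lambda+\ell\log c)+1/\varepsilon+7$ tests. If the search succeeds, descend to $\Delta_j$.

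The graph in step 2 has at most $3m/\lambda^2$ vertices and at most $m2^{O(\lambda)}$ edges. Since $v\log(2+e/v)$ is increasing in $v$, sorting costs $O(m/\lambda)$. Over all rounds this is $O(m)$.

Now fix a query with finite $s=s_j$. Each round with $\lambda_t<s$ costs it $O(\lambda_t+1/\varepsilon)$ tests, and there are at most $1+\varepsilon\log(1+s)$ such rounds. The random offset $U$ gives
$$\mathbb E\sum_{t:\,\lambda_t<s}\lambda_t=\int_{\{u\ge0\,:\,B^u<s\}}B^u\,du\le\frac{s}{\ln B}=O(\varepsilon s).$$
Because $\log(1+s)=O(\varepsilon s+1/\varepsilon)$, these rounds cost $O(\varepsilon s+1/\varepsilon)$ in expectation.

In the first round with $\lambda_t\ge s$, we have $\lambda_t\le B\max(1,s)$ and hence $\ell=O(\varepsilon s+1/\varepsilon)$. The cell of $\mathcal M_\ell$ containing $q_j$ is reached from $\Delta_j$ by upward links, so it belongs to $L_j$ and has weight at least $2^{-s}c^{-\ell}$. The search therefore succeeds. Together with the descent it costs at most
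$$(1+6\varepsilon)(s+\ell\log c)+O(\ell+1/\varepsilon)=s+O(\varepsilon s+1/\varepsilon).\qquad∎$$

## 4 Delaunay triangulations

We first give a strategy for a known input distribution. We then convert it into a guarantee for every single input.

### 4.1 Reconstruction in batches

**Preprocessing phase.** Put $m_0=0$, $b_k=1+\lfloor\varepsilon m_k\rfloor$ and $m_{k+1}=\min(n,m_k+b_k)$. Batch $k$ consists of the points $\pi_j$ with $m_k<j\le m_{k+1}$. For $m=m_k$, every value of $Y_m$ and every label $x\notin S_m$, define a distribution on the triangles of $T(S_m)$ by
$$p_x(\Delta)=\mathbb E\left[\frac{\mathbf 1\{\Delta\in K(x,S_m)\}}{|K(x,S_m)|}\ \middle|\ Y_m,x\right].$$
If the condition has probability zero, choose $p_x$ arbitrarily.

**Reconstruction phase.** Draw $\pi$ and process the batches in order. At the start of batch $k$ we know $Y_m$ for $m=m_k$.

1. Locate all points $x$ of the batch in $T(S_m)$, using Theorem 6 with the distributions $p_x$.
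2. Find each $K(x,S_m)$ by graph search.
3. For $j=m+1,\dots,m_{k+1}$, obtain $K_j$ from $K(\pi_j,S_m)$ by Lemma 2 and insert $\pi_j$.

A batch has at most $m+1$ points, so Theorem 6 and Lemma 2 apply. The result is correct on every input, including inputs outside the support of the distribution.

**Theorem 7.** For every distribution of $X$ and every $0<\varepsilon\le1$, there is a strategy whose cost, averaged over $X$, is at most $(1+\varepsilon)H+O(n/\varepsilon)$.

*Proof.* Steps 2 and 3 cost $O(1)$ per point in expectation, by (1) and Lemma 2.

Consider a point $x$ of batch $k$, and let $K$ be its actual conflict set in $T(S_m)$. The triangle $\Delta$ containing $x$ belongs to $K$, so
$$p_x(\Delta)\ge\Pr[K(x,S_m)=K\mid Y_m,x]\,/\,|K|.$$
By (1), (2) and concavity of the logarithm, $\mathbb E\log(1/p_x(\Delta))\le h_m+2$. Moreover $\sum_k b_k=O(n)$ and $m_k+1\le2b_k/\varepsilon$, so $\sum_k(m_k+1)=O(n/\varepsilon)$. By Theorem 6, the total cost is at most
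$$(1+O(\varepsilon))\sum_k b_kh_{m_k}+O(n/\varepsilon). \tag{3}$$

We charge each batch to the previous one. Note that $h_0=0$. For $k\ge1$ we have $b_k\le(1+\varepsilon)b_{k-1}+1$ and $m_k\le2m_{k-1}+1$. Also $h_m\le2m+1$, because a conflict set is a subset of $2m+1$ triangles. Corollary 3 now gives
$$b_kh_{m_k}\le(1+\varepsilon)\sum_{i=m_{k-1}}^{m_k-1}(h_i+60)+2m_k+1.$$
Summing over $k$ and applying Lemma 1 yields $\sum_kb_kh_{m_k}\le(1+\varepsilon)H+O(n/\varepsilon)$. Substitute this into (3) and rescale $\varepsilon$ by a constant. ∎

**Theorem 8.** Let $p$ be any probability distribution on the possible outputs, and let $0<\varepsilon\le1$. There is a strategy that computes $D(X)$ for every $X$ in general position, at cost at most
$$(1+\varepsilon)\log\frac1{p(D(X))}+O(n/\varepsilon).$$

*Proof.* First keep the assumption on directions from Section 2. All our tests come from one finite list. Call two inputs equivalent if they agree on every test in the list. There are finitely many classes, and the class of $X$ determines $D(X)$. There are also finitely many deterministic trees that are correct on all inputs and never repeat a test along a path.

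Consider the game in which we choose such a tree and an adversary chooses a class with $p(D(X))>0$. We pay the number of tests minus $(1+\varepsilon)\log(1/p(D(X)))$. Every mixed strategy of the adversary satisfies $H\le\mathbb E\log(1/p(D(X)))$, by Gibbs' inequality. So Theorem 7, with its random choices fixed suitably, gives a tree against which the expected payment is $O(n/\varepsilon)$. By the minimax theorem, one distribution on trees achieves this against every class.

Finally, rotate the plane by a uniformly random angle before starting. This preserves $D(X)$, and the assumption on directions then holds with probability one. ∎

### 4.2 Generalization

**Minimum spanning trees.** Assume that all distances are distinct. The Euclidean minimum spanning tree is a subgraph of the Delaunay triangulation and has maximum degree at most 6.

A given labelled tree is compatible with only $2^{O(n)}$ triangulations. Indeed, there are at most $120^n$ choices for the cyclic orders at its vertices. Cutting the sphere along the tree leaves a disk with $2n-2$ corners, in which the other edges form one of $2^{O(n)}$ non-crossing systems of chords. There are then $O(n)$ choices for the outer face.

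Given a distribution $p$ on trees, spread the probability of each tree evenly over its compatible triangulations and apply Theorem 8. This adds $O(n)$ to the cost. The tree is then found with $O(n)$ comparisons of edge lengths [12].

**Convex polytopes.** Let $X\subset\mathbb R^3$ be in convex position with no four points coplanar. After a random rotation, use $n-1$ comparisons to find the point $v$ with the smallest first coordinate, and translate it to the origin. Map every other point $y=(y_1,y_2,y_3)$ to the point $(y_2/y_1,y_3/y_1)$ with height $1/y_1$.

The inequality $a_1y_1+a_2y_2+a_3y_3<1$ says that the lifted image of $y$ lies above a certain non-vertical plane. So the facets avoiding $v$ correspond exactly to the lower facets of the image. Every vertex other than $v$ lies on such a facet, and the image is in general position. These facets determine the polytope, so a distribution on polytopes induces one on lower hulls. Now apply Theorem 8. The denominators $y_1$ are positive, so each test on the image is one test on $X$.

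**Trapezoidal maps.** Let the input consist of disjoint segments in a symbolic bounding box. We assume that the endpoints have distinct horizontal coordinates and that no three are collinear. Let $T(S)$ be the trapezoidal map of $S$, with each cell labelled by its top, its bottom and the two endpoints that define its walls. The output is $T(X)$. Let $K(x,S)$ be the set of cells crossed by the segment $x$.

We use the following standard facts [6, Chapter 6]. The map has $3|S|+1$ cells, each defined by at most four segments. The set $K(x,S)$ determines the new map, and it can be found from the cell of the left endpoint of $x$ with $O(|K(x,S)|)$ tests. The new cells are those defined by $x$, and each destroyed cell overlaps at most four of them. Hence a random segment defines at most 16 cells on average, which replaces (1).

**Lemma 9.** Theorems 7 and 8 hold for trapezoidal maps.

*Proof.* We check the ingredients, with different absolute constants.

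*Lemma 1.* To undo an insertion, we only need to know how the walls ending on the segment from above interleave with those ending on it from below. This takes at most $|K_j|$ bits.

*Lemma 2.* A new cell crossed by $x$ overlaps a destroyed cell crossed by $x$. So $O(1)$ tests suffice for each cell that is ever in the conflict set. A cell is new at step $j$ with probability at most $4/j$, so the expected number of such cells is again $O(1)$. Corollary 3 follows as before.

*Hierarchy.* At least half of the segments define at most 32 cells each. Among these, greedily choose a constant fraction such that no two define a common cell. Deleting a chosen segment replaces $O(1)$ cells by $O(1)$ cells and takes $O(1)$ tests. Link the old cells to the new ones, repeat, and group the rounds into levels.

*Vertical order and breakpoints.* The relation of being the bottom and the top of a common cell is acyclic on the segments [17]. Take a topological order, and order the cells by their bottom segments. Each cell is convex and has two breakpoints.

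Section 3 uses no other properties of $\mathcal M$. In Section 4.1 we locate left endpoints, use the bound $h_m\le3m+1$, and omit the rotation. ∎

Combining these results gives our main theorem.

**Theorem 10.** Consider any of the following outputs, for $n$ objects in general position:

- the Delaunay triangulation or the Euclidean minimum spanning tree of points in the plane;
- the convex hull of points in convex position in $\mathbb R^3$;
- the trapezoidal map of disjoint segments.

For every family of inputs with $N$ different outputs, the optimal worst-case cost lies between $\log N$ and $\log N+O(n+\sqrt{n\log N})$. For every input distribution with output entropy $H$, the optimal average cost lies between $H$ and $H+O(n+\sqrt{nH})$.

*Proof.* The lower bounds are Shannon's bound for prefix-free codes. For a family, apply it to a distribution under which all $N$ outputs are equally likely.

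For the upper bounds, use Theorem 8 and its extensions above. Let $p$ be the uniform distribution on the $N$ outputs, or the distribution of the output. Choose $\varepsilon=\sqrt{n/(n+\log N)}$ or $\varepsilon=\sqrt{n/(n+H)}$, respectively. ∎

Bounding the number of tests is now a counting problem. Suppose, for example, that the coordinates are polynomials of bounded degree in $k$ unknown parameters. Then $N\le n^{O(k)}$ by Warren's theorem [28], so $O(n+k\log n)$ tests suffice. In particular, the Delaunay triangulation of a generic Minkowski sum of two $\sqrt n$-point sets takes $O(n)$ tests. For the vertices of a convex polygon given in order, $N\le4^n$, which recovers the linear bound of [1] for the expected number of tests.

## 5 Conclusion

The work needed to reconstruct a Delaunay triangulation, a minimum spanning tree, a convex polytope or a trapezoidal map is governed by the number of possible outputs. This needs no assumption on the shape, overlap or independence of the uncertainty.

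Three questions remain open. Our bound for families holds in expectation, whereas Fredman's is deterministic, and we do not know whether randomization is needed. We also do not know whether the term $\sqrt{n\log N}$ can be removed. Finally, it would be useful to identify succinctly described correlated families for which polynomial preprocessing attains the bound.

## References

[1] A. Aggarwal, L. Guibas, J. Saxe, P. Shor. A linear-time algorithm for computing the Voronoi diagram of a convex polygon. *Discrete Comput. Geom.* 4, 1989.

[2] N. Ailon, B. Chazelle, K. Clarkson, D. Liu, W. Mulzer, C. Seshadhri. Self-improving algorithms. *SIAM J. Comput.* 40, 2011.

[3] N. Anari, R. Gao, A. Rubinstein. Parallel sampling via counting. *STOC*, 2024.

[4] S. Arya, T. Malamatos, D. Mount, K. C. Wong. Optimal expected-case planar point location. *SIAM J. Comput.* 37, 2007.

[5] M. Ben-Or. Lower bounds for algebraic computation trees. *STOC*, 1983.

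[6] M. de Berg, O. Cheong, M. van Kreveld, M. Overmars. *Computational Geometry: Algorithms and Applications*. Springer, 3rd edition, 2008.

[7] S. de Berg, N. Bække, F. Eriksen, I. van der Hoog, E. Rotenberg, D. Rutschmann. Instance and universally optimal bounds for imprecise Pareto fronts. arXiv:2605.07523, 2026.

[8] K. Buchin, M. Löffler, P. Morin, W. Mulzer. Preprocessing imprecise points for Delaunay triangulation: simplified and extended. *Algorithmica* 61, 2011.

[9] K. Buchin, W. Mulzer. Delaunay triangulations in O(sort(n)) time and more. *J. ACM* 58, 2011.

[10] S. Cabello, T. Chan, P. Giannopoulos. Delaunay triangulations with predictions. arXiv:2601.08106, 2026.

[11] T. Chan, D. W. Zheng. Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees. *SODA*, 2022.

[12] D. Cheriton, R. Tarjan. Finding minimum spanning trees. *SIAM J. Comput.* 5, 1976.

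[13] K. Clarkson, P. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4, 1989.

[14] M. Fredman. How good is the information theory bound in sorting? *Theoret. Comput. Sci.* 1, 1976.

[15] E. Gilbert, E. Moore. Variable-length binary encodings. *Bell System Tech. J.* 38, 1959.

[16] W. Goddard, C. Kenyon, V. King, L. Schulman. Optimal randomized algorithms for local sorting and set-maxima. *SIAM J. Comput.* 22, 1993.

[17] L. Guibas, F. Yao. On translating a set of rectangles. *STOC*, 1980.

[18] T. S. Han. Nonnegative entropy measures of multivariate symmetric correlations. *Inform. Control* 36, 1978.

[19] M. Held, J. Mitchell. Triangulating input-constrained planar point sets. *Inform. Process. Lett.* 109, 2008.

[20] I. van der Hoog, I. Kostitsyna, M. Löffler, B. Speckmann. Preprocessing ambiguous imprecise points. *SoCG*, 2019.

[21] I. van der Hoog, D. Rutschmann. Tight bounds for sorting under partial information. *FOCS*, 2024.

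[22] J. Kahn, J. H. Kim. Entropy and sorting. *J. Comput. System Sci.* 51, 1995.

[23] D. Kirkpatrick. Optimal search in planar subdivisions. *SIAM J. Comput.* 12, 1983.

[24] M. Löffler, W. Mulzer. Triangulating the square and squaring the triangle: quadtrees and Delaunay triangulations are equivalent. *SIAM J. Comput.* 41, 2012.

[25] M. Löffler, J. Snoeyink. Delaunay triangulation of imprecise points in linear time after preprocessing. *Comput. Geom.* 43, 2010.

[26] R. Seidel. A simple and fast incremental randomized algorithm for computing trapezoidal decompositions and for triangulating polygons. *Comput. Geom.* 1, 1991.

[27] R. Seidel, U. Adamy. On the exact worst case query complexity of planar point location. *J. Algorithms* 37, 2000.

[28] H. Warren. Lower bounds for approximation by nonlinear manifolds. *Trans. Amer. Math. Soc.* 133, 1968.

## A Limits of the counting bound

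We prove the three limitations of Theorem 10 mentioned in the introduction. The second argument follows the space bound for self-improving sorters [2], and the third follows Ben-Or's method [5].

**Proposition 11.** There is a family with at most $n+1$ Delaunay triangulations on which every strategy has worst-case cost $\Omega(n)$.

*Proof.* Fix an input $X$ with $n\ge4$. For each $i$, obtain $X^i$ by moving only $x_i$, so as to change whether it is a vertex of the convex hull. Then $D(X^i)\ne D(X)$. Let the family consist of $X$ and all $X^i$. On input $X$, every point must occur in some test, and each test involves $O(1)$ points. ∎

**Proposition 12.** For every constant $C$ and all large $n$, there is a family with $2^n$ Delaunay triangulations such that every reconstruction program of cost at most $Cn$ on it takes $\Omega(2^n)$ bits, including $\Xi$.

*Proof.* Relabelling the vertices of a convex polygon gives $G\ge(n-1)!/2$ inputs with different triangulations. Say that a program *serves* an input if it is correct and has cost at most $Cn$ on it. It then produces that output within $2Cn$ tests with probability at least $1/2$.

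For fixed random choices, at most $2^{2Cn}$ outputs can be produced within $2Cn$ tests. So one program serves at most $Q=2^{\lceil 2Cn\rceil+1}$ of the $G$ inputs. With $N=2^n$, serving all families of $N$ inputs requires at least
$$\binom GN\Big/\binom QN\ge(G/Q)^N\ge2^N$$
different programs, where we may assume $C\ge1$. ∎

**Proposition 13.** There is a family of planar sets of $n=2m$ points with $m^2+1$ convex hulls on which every strategy has worst-case cost $\Omega(n\log n)$.

*Proof.* The first $m$ points form a fixed regular polygon $Q$. The other $m$ points lie on a concentric circle whose radius is strictly between the inradius and the circumradius of $Q$, and at most one of them lies outside $Q$. The hull is either $Q$, or $Q$ with one of $m$ labels inserted into one of $m$ edges.

Parametrize the circle rationally, omitting one point outside $Q$. Tests become polynomials of bounded degree in $t\in\mathbb R^m$. The set $W$ of parameters with all points strictly inside $Q$ consists of $m^m$ disjoint open boxes. Choose a uniformly random box and a uniformly random $t$ in it.

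Fix a tree of the strategy that is correct on almost all members of the family, as almost every tree is. Ignore tests that vanish identically. Almost surely no other test vanishes at $t$. The parameters that reach a given leaf with no vanishing test form an open set.

A connected component of this set that meets $W$ must lie in $W$. Otherwise it contains a path that starts in $W$, changes one coordinate at a time and leaves $W$. Near the first exit there is an open set of parameters with exactly one point outside $Q$. These inputs belong to the family and wrongly receive the answer $Q$.

By Warren's theorem [28], the leaves of depth at most $d$ have $2^{O(d+m)}$ such components in total. They therefore meet at most $2^{O(d+m)}$ of the $m^m$ boxes. So with probability at least $1/2$, the input reaches a leaf of depth $\Omega(m\log m)$. ∎
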